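# A short proof that Hughes's nets form the free star-autonomous category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes showed that the free star-autonomous category on a category consists of leaf functions that satisfy the switching criterion, taken modulo Trimble rewiring and composed by following paths. We give a direct proof, assuming only Mac Lane's coherence theorem and the Yoneda lemma. The main device is to let a unit point to several leaves at once, among which a switching chooses. Two linkings that differ by a rewiring then lie inside a single correct structure, so rewiring needs no separate analysis.

## 1. Introduction

### Previous results

Kelly and Mac Lane [KM] proved coherence for closed categories under a restriction on units. Došen and Petrić [DP] proved the star-autonomous analogue. The unrestricted descriptions of free star-autonomous categories use Trimble's idea [T] of attaching units and rewiring the attachments.

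* Blute, Cockett, Seely and Trimble [BCST] use circuits and a theory of rewriting modulo equations.
* Koh and Ong [KO] use a term calculus with explicit substitutions.
* Lamarche and Straßburger [LS] give a self-contained treatment in 44 pages. It covers a set of generators, with strictly involutive negation.
* Hughes [H] gives the simplest description, over an arbitrary category. This is the theorem proved here.

Hughes's proof is indirect. After treating cut elimination and its compatibility with rewiring, he introduces *lax* linkings. A double and a triple induction show that they cause no new identifications. He then identifies his category with a category of circuits, and obtains freeness from [BCST, Proposition 3.3 and Theorem 5.1] and [CS]. The later proof that the word problem is PSPACE-complete [HH] takes the correspondence between rewiring and proof equivalence from this literature.

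### What is new

The theorem is Hughes's; the contribution is the proof. Its key observation, which I have not found in the literature, is this:

> If the arrows leaving a unit are treated as alternatives in a switching, then the union of two linkings that differ by a rewiring is again correct.

Decomposing the union decomposes both linkings in the same way, so they denote the same morphism. Composing with the union shows that composition respects rewiring. In addition, we write every decomposition rule as a precomposition, so that all permutations of rules are instances of functoriality of $\otimes$.

What remains is one extremal argument (Lemma 2) and inductions on the number of vertices (Lemmas 3 and 4). The proof uses no lax linkings, local rewiring moves, circuits, rewriting modulo equations or linearly distributive categories. It does not quote a sequentialisation theorem or any other construction of a free star-autonomous category.

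Several ingredients are classical. Lemma 2 extends the splitting tensor theorem, and its proof is a form of Girard's argument with empires [G1, DR]. Lemma 4 follows Gentzen's pattern, as in [KM]. Jumps serve as extra switch positions in [G2]. Attaching a unit to several subformulas is discussed in [LS, §1.1], where it is implemented by auxiliary par nodes.

## 2. The theorem

### Star-autonomous categories

A *star-autonomous category* [B] is a symmetric monoidal category $\mathcal C$ with a fully faithful functor $(-)^*:\mathcal C^{\rm op}\to\mathcal C$ and a natural *closure* bijection $\mathcal C(X\otimes Y,Z^*)\cong\mathcal C(X,(Y\otimes Z)^*)$.

Put $\bot=I^*$. The case $Z=I$ and the Yoneda lemma give *evaluations* $e_X:X^*\otimes X\to\bot$ such that, for all $X$ and $Z$, both maps

$$
\begin{aligned}
\mathcal C(Z,X^*)&\to\mathcal C(Z\otimes X,\bot), & k&\mapsto e_X(k\otimes1),\\
\mathcal C(Z,X)&\to\mathcal C(X^*\otimes Z,\bot), & h&\mapsto e_X(1\otimes h)
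\end{aligned}\tag{1}
$$

are bijective. The second is bijective because $(-)^*$ is fully faithful and, by naturality,

$$e_X(1\otimes h)=e_Z(h^*\otimes 1).\tag{2}$$

Conversely, evaluations satisfying (1) determine a fully faithful functor $(-)^*$ by (2). They also determine a closure bijection, since they identify both its sides with $\mathcal C(X\otimes Y\otimes Z,\bot)$.

By (1), $e_I$ is the unitor $\bot\otimes I\to\bot$ followed by an automorphism $u$ of $\bot$. Replacing every $e_X$ by $u^{-1}e_X$, we always take **$e_I$ to be the unitor**. This changes neither the monoidal structure nor the functor $(-)^*$.

A functor is *strict* if it is strict symmetric monoidal and preserves the objects $X^*$ and the maps $e_X$. It then preserves duals of morphisms and the closure bijection determined by $e$.

A *strong* functor is a strong symmetric monoidal functor $G$ with an isomorphism $b:G\bot\to\bot$ such that the maps $G(X^*)\to(GX)^*$ corresponding under (1) to $b\circ Ge_X$ are invertible. An isomorphism of strong functors is a monoidal natural isomorphism that commutes with the maps $b$.

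### Nets

Fix a category $\mathbb A$, whose objects we call *generators*. A *shape* is an expression built from generators and $I$ using $\otimes$ and $(-)^*$.

A *sequent* $\Gamma$ is a finite family of signed shapes $S^+$ or $S^-$, viewed as a forest of parse trees. Each root has the given sign. The children of a $\otimes$ inherit its sign, and the child of a $*$ has the opposite sign.

A *linking* on $\Gamma$ is a function from negative leaves to positive leaves, viewed as a set of arrows, subject to two conditions.

* **Matching.** The arrows leaving generators form a bijection from the negative generator leaves to the positive generator leaves. Each such arrow, from $a$ to $a'$ say, is labelled by a morphism $a\to a'$ of $\mathbb A$.
* **Switching.** The *graph* of the linking is the forest together with the arrows, undirected. A *switching* is obtained from it by deleting one child edge of each negative $\otimes$. Every switching must be a tree.

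Two linkings are *similar* if they differ only in the target of one arrow leaving an $I$. A *net* is a class under the equivalence relation that similarity generates.

The category $\mathsf N\mathbb A$ has shapes as objects and nets on $S^-,T^+$ as morphisms $S\to T$. The composite $f;g$ is obtained by following paths through the middle shape and composing their labels. The functor $\eta:\mathbb A\to\mathsf N\mathbb A$ sends $x$ to a single arrow labelled $x$.

**Theorem (Hughes).** *For every category $\mathbb A$, the category $\mathsf N\mathbb A$ is the free star-autonomous category on $\mathbb A$. Precisely:*

**(a)** *Path composition is well defined on linkings and on nets, and $\mathsf N\mathbb A$ is star-autonomous.*

**(b)** *For every functor $F$ from $\mathbb A$ to a star-autonomous category $\mathcal C$, there is a unique strict functor $\hat F:\mathsf N\mathbb A\to\mathcal C$ with $\hat F\eta=F$.*

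**(c)** *For every strong $G:\mathsf N\mathbb A\to\mathcal C$, each natural isomorphism $G\eta\cong F$ extends uniquely to an isomorphism $G\cong\hat F$.*

## 3. Multilinkings

The *switches* of a sequent are its negative $\otimes$'s and its negative $I$'s. Consider a set $R$ of arrows from negative to positive leaves that satisfies Matching and has **at least one** arrow leaving each negative $I$.

The *legs* of a negative $\otimes$ are its two child edges. The *legs* of a negative $I$ are the arrows leaving it. A *switching* of $R$ keeps exactly one leg of each switch, and all edges that are not legs. We call $R$ a *multilinking* if every switching is a (nonempty) tree. Linkings are exactly the single-valued multilinkings.

**Lemma 1.** *The union of two similar linkings is a multilinking. Every multilinking contains a linking, and any two linkings that it contains are equivalent.*

*Proof.* If $f$ and $g$ are similar, each switching of $f\cup g$ is a switching of $f$ or of $g$.

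In a multilinking $R$, any choice of one arrow at each negative $I$ gives a linking, because its switchings are switchings of $R$. We can pass between two such choices one $I$ at a time. ∎

Call a root $r$ of a multilinking *removable* if it is

* a $*$, a negative $\otimes$ or a negative $I$; or
* a positive $\otimes$ that lies on no cycle of the graph.

Deleting $r$ and its edges leaves one component in the first case and two in the second. We call these the *pieces* at $r$.

The pieces are multilinkings. In the first case, $r$ has degree one in every switching. In the second, a switching is a pair of switchings of the pieces, joined through $r$.

For the same reasons, the reverse operation of *attaching* a root to one multilinking, or a positive $\otimes$ to two disjoint ones, always gives a multilinking. An attached negative $I$ may be given any nonempty set of arrows to positive leaves. Such leaves exist, since every negative leaf has an arrow.

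An *axiom* is a multilinking that consists either of $I^+$ alone, or of two generator leaves joined by a labelled arrow.

**Lemma 2.** *A multilinking with no removable root is an axiom.*

*Proof.* Every root is a positive $\otimes$ or a leaf other than a negative $I$. If all roots are leaves, connectedness gives an axiom. Suppose instead that some root is a $\otimes$.

Let $v$ be a child of a root $r$. For each switching $W$, the forest $W-r$ has two components, one for each child of $r$. Choose a switching $W_v$ for which the vertex set $U_v$ of the component of $v$ has least size.

*(i) Every leg of a switch $q\in U_v$ ends in $U_v$.* Otherwise some leg of $q$ ends in the other component of $W_v-r$. Switch $q$ to that leg. The other component stays connected and gains $q$, so the component of $v$ shrinks. This contradicts the choice of $W_v$.

*(ii) $U_v$ is closed under taking children and is connected in every switching.* The first claim follows from (i), because child edges that are not legs belong to $W_v$. Also by (i), the edges of a switching inside $U_v$ are the non-legs inside $U_v$ and one leg for each switch in $U_v$. Their number does not depend on the switching, so it is $|U_v|-1$. They contain no cycle, so they connect $U_v$.

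Now choose $v$, among all children of roots, with $|U_v|$ greatest, and let $r$ be its parent. Since $r$ lies on a cycle, some edge not incident with $r$ joins a vertex $z\in U_v$ to a vertex $q\notin U_v$. This edge is absent from $W_v$, so it is a leg. By (i) it is a leg of $q$.

No switch is a root, so $q$ lies in the subtree of a child $w$ of some root $s$. By (ii), $q\in U_w$ and $s\notin U_v$. By (i), $z\in U_w$. The set $U_v$ is connected in $W_w-s$ and contains $z$, so $U_v\subseteq U_w$. But $q\in U_w\setminus U_v$, contradicting the choice of $v$. ∎

## 4. The value of a multilinking

Fix a star-autonomous category $\mathcal C$. Mac Lane's theorem [M] relates any two tensor products of an indexed family of objects, whatever their order, bracketing and inserted units. All formal composites of associators, symmetries and unitors between them that match the indices give the same natural isomorphism. We suppress these *coherence isomorphisms*.

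A *form* on a finite family $(X_i)$ is a morphism $\bigotimes_iX_i\to\bot$. By (1), a form $\varphi:X^*\otimes Y\to\bot$ has a unique transpose $\varphi^\flat:Y\to X$, and a form $\psi:Z\otimes X\to\bot$ has a unique transpose $\psi^\sharp:Z\to X^*$, such that

$$\varphi=e_X(1\otimes\varphi^\flat),\qquad \psi=e_X(\psi^\sharp\otimes1).$$

Define their *cut* by

$$\varphi\bullet\psi\;=\;e_X(\psi^\sharp\otimes\varphi^\flat)\;=\;\psi\,(1\otimes\varphi^\flat)\;=\;\varphi\,(\psi^\sharp\otimes1).\tag{3}$$

A *substitution* is an operation $\varphi\mapsto\varphi\,(k\otimes1)$, where $k$ is a fixed morphism into the product of some of the factors, possibly none. By (3), cutting with a fixed form on either side is a substitution. By functoriality of $\otimes$,

$$\text{substitutions at disjoint sets of factors commute.}\tag{4}$$

Fix $F:\mathbb A\to\mathcal C$, and extend it to shapes so as to preserve $I$, $\otimes$ and $*$. A *form on a sequent* is a form with a factor $FS$ for each $S^-$ and a factor $(FS)^*$ for each $S^+$.

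We assign to each multilinking $R$ a form $[R]$ on its sequent, its *value*, by the following rules. Here $R'$, or $R_1$ and $R_2$, are the pieces at a removable root $r$. In V2 and V3, the transposes are taken at $r$ on the left and at its children on the right.

| Rule | Case | Equation |
|---|---|---|
| V0 | $R$ is an axiom | $[R]^\flat=1_I$, or $[R]^\flat=Fx$ if the label is $x$ |
| V1 | $r$ is negative | $[R]=[R']$ |
| V2 | $r$ is a positive $*$ | $[R]^\flat=[R']^\sharp$ |
| V3 | $r$ is a positive $\otimes$ | $[R]^\flat=[R_1]^\flat\otimes[R_2]^\flat$ |

Rule V1 is well typed: replacing $(S\otimes T)^-$ by $S^-,T^-$, replacing $(S^*)^-$ by $S^+$, or deleting $I^-$ changes the product only by a coherence isomorphism.

**Each of V1–V3, as a function of the value of one piece, is a substitution at the children of $r$ in that piece.** For V1 this is immediate. Rules V2 and V3 say

$$[R]=e_{X^*}(1\otimes[R']^\sharp),\qquad [R]=e_{X_1\otimes X_2}(1\otimes[R_1]^\flat\otimes[R_2]^\flat),$$

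where $X,X_1,X_2$ interpret the shapes at the children. By (3), these are cuts of the value of the chosen piece with a form that does not depend on that piece.

**Lemma 3.** *There is exactly one assignment $R\mapsto[R]$ that satisfies V0 for axioms and V1–V3 at every removable root. Equivalent linkings have the same value.*

*Proof.* Induct on the number of vertices. By Lemma 2 some rule determines $[R]$, and axioms have no removable root. So we need only show that distinct removable roots $r$ and $s$ give the same value.

Let $P_r$ be the piece at $r$ that does not contain $s$, taking it empty if there is only one piece. Define $P_s$ symmetrically. Let $M$ be what remains of $R$ after deleting $r$, $s$, $P_r$ and $P_s$.

The set $P_s\cup\{s\}$ is connected and avoids $r$, so it lies in one piece at $r$. In that piece $s$ is still removable, and removing it leaves $P_s$ and $M$. The same holds with $r$ and $s$ exchanged.

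By induction, both candidates for $[R]$ therefore arise from $[M]$ by the same two substitutions, in opposite orders. One acts at the children of $r$ in $M$, and the other at the children of $s$. The candidates agree by (4).

Next, $[f]=[R]$ for every linking $f\subseteq R$. If $R$ is an axiom, then $f=R$. Otherwise a removable root of $R$ is removable in $f$, and the pieces of $f$ are linkings contained in the corresponding pieces of $R$. The claim follows by induction.

Hence, by Lemma 1, similar linkings satisfy $[f]=[f\cup g]=[g]$. ∎

## 5. Path composition

Let $R$ be a multilinking on $\Gamma,T^+$, and $Q$ one on $T^-,\Delta$. Their *glued graph* is the directed graph of all their arrows, with corresponding leaves of $T^+$ and $T^-$ identified. Every identified leaf has an outgoing arrow, since it is negative on one side.

The *path composite* $R;Q$ has an arrow from a negative leaf of $\Gamma,\Delta$ to a positive one whenever the glued graph has a directed path from the first to the second. A path that starts at a generator visits only generators and involves no choices. We label its arrow by the composite of its labels.

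**Lemma 4.** *The glued graph has no directed cycle, $R;Q$ is a multilinking, and $[R;Q]=[R]\bullet[Q]$.*

*Proof.* Induct on the total number of vertices of $R$ and $Q$.

Suppose first that a root $r$ in $\Gamma$ is removable. Let $R'$ be the piece at $r$ that contains $T^+$. The lemma holds for $R'$ and $Q$. A directed cycle can use only identified leaves, so the glued graph of $R$ and $Q$ has none either.

The composite $R;Q$ is obtained by attaching $r$ to $R';Q$ and to the other piece, if there is one. If $r$ is a negative $I$, it has at least one arrow in $R;Q$, because every maximal path from it ends at a positive leaf of $\Gamma,\Delta$. So $R;Q$ is a multilinking.

Its value is obtained from $[R']$ by cutting with $[Q]$ and then applying the rule for $r$. By (4) we may reverse the order, which gives $[R]\bullet[Q]$. The same argument applies to a removable root in $\Delta$.

Otherwise, by Lemma 2, each of $R$ and $Q$ is an axiom or has the root of $T$ removable. Write $R'$ (or $R_1,R_2$) and $Q'$ for the pieces at these roots.

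* **$T$ is a generator.** Both are axioms, with labels $x$ and $y$. Then $R;Q$ is the axiom labelled $y\circ x$, and $[R]\bullet[Q]=e(1\otimes(Fy\circ Fx))$ is its value.

* **$T=I$.** Then $R$ is the axiom $I^+$. No arrow enters the identified leaf, so $R;Q=Q'$. Also $[R]\bullet[Q]=[Q](1\otimes1_I)=[Q']$.

* **$T=S^*$.** Then $R;Q=Q';R'$, with the same glued graph. By V1, V2 and (3),
$$[R]\bullet[Q]=[Q']\,([R']^\sharp\otimes1)=[Q']\bullet[R'].$$
Apply the induction hypothesis.

* **$T=T_1\otimes T_2$.** Breaking paths at the leaves of $T_1$ gives $R;Q=R_1;(R_2;Q')$. By V1, V3 and (3),
$$[R]\bullet[Q]=[Q']\,(1\otimes[R_1]^\flat\otimes[R_2]^\flat)=[R_1]\bullet([R_2]\bullet[Q']).$$
Apply the induction hypothesis to the inner composite and then to the outer one. A directed cycle that avoids the leaves of $T_1$ would lie in the inner glued graph. Any other would give a directed cycle in the outer one. ∎

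The first two assertions of the lemma do not depend on $\mathcal C$, which we may take to be the terminal category.

## 6. Proof of the theorem

### (a) The star-autonomous category of nets

**Composition.** The composite of linkings is single-valued, so it is a linking by Lemma 4. If $f$ and $f'$ are similar, then $f;g$ and $f';g$ both lie in the multilinking $(f\cup f');g$. They are equivalent by Lemma 1. The same holds in the other argument, so composition is defined on nets. It is associative, because both bracketings follow paths through the same three linkings.

**Monoidal structure.** The linking $f\otimes g$ is the disjoint union of $f$ and $g$, and $f^*$ has the same arrows as $f$. Each arises by attaching two roots, and both operations respect similarity.

The identity joins corresponding leaves, with identity labels. It is a linking by induction: $1_a$ is an axiom, $1_I$ arises by attaching a negative $I$ to $I^+$, and $1_{S\otimes T}=1_S\otimes1_T$ and $1_{S^*}=(1_S)^*$.

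The associator, its inverse, the symmetry, and the unit maps $\lambda:S\to I\otimes S$ and $\rho:S\to S\otimes I$ also join corresponding leaves. Each is a linking: start from identities, together with $I^+$ for the unit maps, and attach the tensors of the target and then those of the source.

The tensor is functorial because paths stay within summands. Following an arrow of a structural map only renames a leaf. So the identity laws, naturality and the symmetric monoidal axioms already hold for linkings.

To invert $\lambda$, attach to $1_S$ a negative $I$ with any one arrow, and then a negative $\otimes$. One composite with $\lambda$ is $1_S$, and the other is similar to $1_{I\otimes S}$. The same works for $\rho$.

**Evaluations.** Deleting a root that is a $*$, a negative $\otimes$ or a negative $I$ induces a bijection on nets. In the first two cases the arrows are unchanged. In the third, the deleted arrow can be restored with any positive target, and all the choices are similar. Call these bijections *stripping*.

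Nets $Z\to S^*$ and nets $Z\otimes S\to I^*$ both strip to nets on $Z^-,S^-$. Nets $S^*\otimes Z\to I^*$ strip to nets on $Z^-,S^+$. Let $e_S:S^*\otimes S\to I^*$ be the net that strips to $1_S$.

Following paths shows that $e_S(k\otimes1)$ has the arrows of $k$, and $e_S(1\otimes h)$ has those of $h$. Each also has an arrow from the $I$ in the target, which stripping discards. So after stripping, both maps in (1) are identities, and hence bijective.

The net $e_I$ is the unitor, because its sequent has only one positive leaf and therefore only one linking. The duality functor and closure bijection induced by $e$ leave arrows unchanged, so they are the ones in [H].

### (b) The universal property

**Existence.** Put $\hat FS=FS$. For $f:S\to T$ put $\hat Ff=[f]^\flat$, transposed at $T^+$. This is defined on nets by Lemma 3, and it extends $F$ by V0. By Lemma 4,

$$[f;g]=[g](1\otimes\hat Ff)=e\big(1\otimes(\hat Fg\circ\hat Ff)\big),$$

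so $\hat F$ preserves composition. For the remaining structure, remove the roots that were attached in (a).

* V1 and V3 give $\hat F(f\otimes g)=\hat Ff\otimes\hat Fg$.
* V1, V2 and (2) give $\hat F(f^*)=[f]^\sharp=(\hat Ff)^*$.
* V0 and V1 show that $\hat F$ preserves $1_a$ and $1_I$. By the previous two points it preserves all identities.
* By V0, V1 and V3, an associator, symmetry or unit map is sent to a tensor product of identities, with coherence isomorphisms suppressed. Restoring them gives the corresponding structural map of $\mathcal C$.
* V1 and V2 give $\hat Fe_S=\varphi^\sharp$, where $\varphi$ is $[1_S]=e_{FS}$ with an extra factor $I$, at which the transpose is taken. Since $e_I$ is the unitor, $\varphi=e_I(e_{FS}\otimes1)$. Hence $\hat Fe_S=e_{FS}$.

**Uniqueness.** Consider forms in $\mathsf N\mathbb A$ itself, with each shape interpreted as itself. A form on $\Gamma$ strips to a net on $\Gamma$: delete the target $I^*$, the tensors joining the factors, and the extra $*$ on each positive shape. For a multilinking $R$, let $\langle R\rangle$ be the form that strips to the net of the linkings contained in $R$. This is well defined by Lemma 1.

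By (a), coherence isomorphisms and transposition change no arrow that survives stripping, and $\otimes$ is disjoint union. Hence $R\mapsto\langle R\rangle$ satisfies V0–V3 with $\eta$ in place of $F$: in each rule the two sides strip to the same net. Likewise $\langle f\rangle^\flat=f$ for $f:S\to T$.

Let $G$ be strict with $G\eta=F$. It agrees with $\hat F$ on shapes. It preserves $\otimes$, coherence isomorphisms and evaluations, and therefore both transposes. So $R\mapsto G\langle R\rangle$ satisfies V0–V3 for $F$. Lemma 3 gives $G\langle R\rangle=[R]$, and thus

$$Gf=G(\langle f\rangle^\flat)=[f]^\flat=\hat Ff .$$

### (c) Strong functors

We need isomorphisms $\theta_S:GS\to FS$ that extend the given ones on generators. With the monoidal constraints of $G$ suppressed, any isomorphism $G\cong\hat F$ must satisfy

$$\theta_I=1,\qquad\theta_{S\otimes T}=\theta_S\otimes\theta_T,\qquad e_{FS}(\theta_{S^*}\otimes\theta_S)=b\circ Ge_S .$$

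By (1) and (2), the last equation says that $(\theta_S)^*\circ\theta_{S^*}$ is the invertible comparison map $G(S^*)\to(GS)^*$. So these equations determine unique isomorphisms $\theta_S$ by recursion on $S$. At $S=I$, the last equation gives $\theta_\bot=b$.

The same equations now say that $f\mapsto\theta_T\circ Gf\circ\theta_S^{-1}$ is a strict functor extending $F$. By (b) it is $\hat F$, so $\theta$ is the required natural isomorphism. ∎

**Corollary (full coherence).** *Two parallel canonical maps over $\mathbb A$ are equal under every interpretation in a star-autonomous category if and only if their linkings are equivalent. This is decidable whenever morphisms of $\mathbb A$ can be composed and compared effectively.*

*Proof.* The first claim follows from (a) and (b). The linking of a canonical map is computed by path composition. Rewiring changes no labels, so its equivalence class is finite and can be enumerated. ∎

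The ability to compare morphisms of $\mathbb A$, implicit in [H], is necessary because $\eta$ is faithful.
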